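\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the minimal rank of $n$-universal forms]{On the minimal rank of $n$-universal and primitively $n$-universal quadratic forms}
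\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $u(n)$ be the least rank of a positive definite classically integral quadratic form that represents every such form of rank $n$, and let $u^*(n)$ be the corresponding number for primitive representations. We prove that: 1) up to a factor $n^{O(\log\log n)}$, $u(n)$ equals the class number of the sum of $n+3$ squares, which reduces the error in the known asymptotic formula for $\log u(n)$ from $O(n\log n)$ to $O(\log n\log\log n)$, and 2) $u(n)^{1+c}\le u^*(n)\le u(n)^{3+o(1)}$ for an absolute constant $c>0$ and all large $n$.
\end{abstract}

\section{Introduction}

\subsection{Background and history}
Throughout this introduction, a \textit{form} is a positive definite quadratic form whose Gram matrix has integer entries. A form is called \textit{$n$-universal} if it represents every form in $n$ variables, and $u(n)$ denotes the least number of variables of an $n$-universal form. Lagrange's theorem gives $u(1)=4$. Mordell \cite{M1} and Ko \cite{Ko} showed that the sum of $n+3$ squares is $n$-universal for $n\le5$, and $u(n)=n+3$ in this range. The pattern ends there, because the root form $E_6$ is not represented by any sum of squares. Oh \cite{Oh} found that $u(n)=13,15,16,28,30$ for $n=6,\ldots,10$.

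For general $n$ there are two classical bounds. Every form in $n$ variables is represented by some form in the genus of the sum of $n+3$ squares (see \cite{CS5}). So, if $h_N$ is the class number of the sum of $N$ squares, then
\begin{equation}\label{folklore}
u(n)\le (n+3)h_{n+3}.
\end{equation}
In the other direction, every indecomposable unimodular form in at most $n$ variables must split off from an $n$-universal form, and this gives a lower bound of roughly the size of $h_n$. Park, Visser, Yatsyna and Yoon \cite{PVYY} recently developed both bounds over totally real number fields. Over $\Z$, their result is
\begin{equation}\label{known}
\log u(n)=\frac{n^2}{4}\log n-\frac{3+2\log2\pi}{8}\,n^2+O(n\log n).
\end{equation}
The two bounds differ by a factor $n^{(3/2+o(1))n}$, so comparing them cannot yield a smaller error term. The question remains where $u(n)$ lies between them.

A representation is \textit{primitive} if its matrix can be completed to an invertible integer matrix. A form is \textit{primitively $n$-universal} if it primitively represents every form in $n$ variables, and we write $u^*(n)$ for the least number of variables of such a form. Earnest and Gunawardana \cite{EG} showed that for $n=1$ the distinction disappears over $\Z_p$ in rank at least five. Over $\Z$ one has $u^*(1)=4$ \cite{JKKKO} and $u^*(2)=6$ \cite{OY1}. Oh and Yoon \cite{OY2} proved that for $n\ge5$ the analogue of $u^*(n)$ over $\Z_p$ is $2n$, whereas the analogue of $u(n)$ is $n+3$. We know of no earlier result separating the orders of growth of $u(n)$ and $u^*(n)$ over $\Z$.

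In the present paper we address both questions by one method. We show that most classes of a suitably chosen genus are rigid, in the sense that two of them placed inside a common form are either orthogonal or share a subform of large rank and small discriminant. The mass formula shows that the second alternative is rare, and a lower bound for the rank follows.

\subsection{Statement of main results}
The theorems are stated here for forms; their proofs use the language of lattices. The first says that \eqref{folklore} is very nearly an equality.

\begin{theorem}\label{Theorem 1}
There is an absolute constant $C$ such that, for all sufficiently large $n$,
\[
n^{-C\log\log n}\,h_{n+3}\le u(n)\le (n+3)\,h_{n+3}.
\]
\end{theorem}

\noindent The lower bound is already forced by a single genus. Its proof also gives the following refinement of \eqref{known}.

\begin{theorem}\label{Theorem 2}
As $n\to\infty$,
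\begin{multline*}
\log u(n)=\frac{n^2}{4}\log n-\frac{3+2\log2\pi}{8}\,n^2+\frac54\,n\log n\\
-\frac{5+\log(8\pi^5)}{4}\,n+O(\log n\log\log n).
\end{multline*}
Moreover, $u(n+1)/u(n)=(n/2\pi e)^{n/2}\,n^{O(\log\log n)}$.
\end{theorem}

\noindent Finally, we show that primitivity changes even the leading term of \eqref{known}.

\begin{theorem}\label{Theorem 3}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$,
\[
u(n)^{1+c}\le u^*(n)\le u(n)^{3+o(1)}.
\]
\end{theorem}

\noindent The value of $c$ obtained here is small, and we do not determine the limit of $\log u^*(n)/\log u(n)$ or prove that it exists.

\subsection{Organization}
Section 2 fixes notation and derives the mass estimates used throughout. Section 3 studies two sublattices of an integral lattice and leads to a general bound for the rank, Proposition~\ref{rank bound}. This is applied to $n$-universal lattices in Section 4, with main result Proposition~\ref{lower}, and to primitively $n$-universal lattices in Section 5, with main results Propositions~\ref{prim lower} and \ref{prim upper}. In Section 6 we compare $h_N$ with the corresponding mass. The theorems are deduced in Section 7.

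\section{Preliminaries}

\subsection{Notation and terminology for lattices}
We follow the conventions of \cite{OM}. A \emph{lattice} is a finitely generated $\Z$-module $L$ in a positive definite rational quadratic space with bilinear form $B$ and quadratic map $Q(x)=B(x,x)$. The \emph{length} of $x$ is $Q(x)^{1/2}$. We call $L$ \emph{integral} if $B(L,L)\subseteq\Z$. We write $L^\#$ for the dual lattice, $dL$ for the discriminant (equal to $1$ when $L=0$), and $I_n$ for $\qf{1,\ldots,1}$. The \emph{$p$-corank} of an integral lattice is the corank of its Gram matrix modulo the prime $p$. If the $p$-corank is at least $a$, then $p^a\mid dL$.

A sublattice $S$ of $M$ is \emph{primitive} if $S=M\cap\Q S$. In that case we identify $M/S$ with the projection of $M$ orthogonal to $S$, so that $dM=dS\cdot d(M/S)$. A primitive sublattice of a unimodular lattice has the same discriminant as its orthogonal complement.

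Put $w(L)=1/|O(L)|$. The \emph{mass} of a set $\calA$ of isometry classes is $\mu(\calA)=\sum_{L\in\calA}w(L)$. Minkowski's bound for finite subgroups of $GL_n(\Z)$ gives
\begin{equation}\label{Minkowski}
\log|O(L)|\le n\sum_{p\le n+1}\frac{p\log p}{(p-1)^2}=n\log n+O(n),\qquad n=\rk L.
\end{equation}
The letter $C$ stands for a positive absolute constant, not necessarily the same at each occurrence.

\subsection{The mass formula}
Set $\beta_j=\pi^{-j/2}\Gamma(j/2)$ and $\gamma_n=\beta_1\cdots\beta_n$, with $\gamma_0=1$. By Stirling's formula,
\begin{gather}
\log\beta_j=\frac j2\log\frac{j}{2\pi e}-\frac12\log j+\frac12\log4\pi+O(1/j),\label{beta}\\
\log\gamma_n=\frac{n^2-n}{4}\log n-\frac{3+2\log2\pi}{8}\,n^2+\frac{1+\log8\pi}{4}\,n+O(\log n).\label{gamma}
\end{gather}
Let $1\le j\le k\le n/2$. Then $\log\beta_{n-k+j}=\frac12(n-k+j)\log n+O(n)$ and $\log\beta_j\le\frac12j\log n+O(n)$. Summing over $j$, and using the symmetry between $k$ and $n-k$ for the first inequality, we obtain
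\begin{align}
\gamma_k\gamma_{n-k}&\le (C/n)^{k(n-k)/2}\,\gamma_n &&(0\le k\le n),\label{R1}\\
\gamma_k^2\gamma_{n-k}&\le e^{Ckn}\,n^{-k(2n-3k)/4}\,\gamma_n &&(0\le k\le n/2).\label{R2}
\end{align}

Let $\calG$ be a genus of integral lattices of rank $n\ge3$ and discriminant $D$, and let $G$ be the Gram matrix of one of its members. Siegel's mass formula (see \cite[\S6.8]{Ki} or \cite{CS4}) states that
\begin{equation}\label{Siegel}
\mu(\calG)=2\gamma_nD^{(n+1)/2}\prod_p\alpha_p^{-1},
\end{equation}
where $\alpha_p$ is the value, for large $r$, of
\[
\tfrac12\,p^{-rn(n-1)/2}\,\#\{Y\bmod p^r: Y^tGY\equiv G \bmod p^r\}.
\]
The explicit formulas for these densities (\cite[\S5.6]{Ki}, \cite{CS4}) give the following facts, uniformly in $n\ge3$.

i) For $p\nmid2D$, the density $\alpha_p$ depends only on $n$ and $D$, and the product of these densities lies between $C^{-1}$ and $C$.

ii) If $G$ is odd and unimodular over $\Z_2$, then $\alpha_2\le C$.

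iii) If $p$ is odd and $G\cong G_0\perp pG_1$ over $\Z_p$, with $G_0,G_1$ unimodular and $G_1$ of rank $a$, then $\alpha_p\le Cp^{a(a+1)/2}$.

We also use an interpretation of $\alpha_p$ as a volume. Give the symmetric matrices over $\Z_p$ the Haar measure of total mass $1$, and let $\Omega_p$ be the $GL_n(\Z_p)$-orbit of $G$. Counting this orbit modulo a high power of $p$ gives
\begin{equation}\label{volume}
\alpha_p^{-1}=2\operatorname{vol}(\Omega_p)\prod_{i=1}^n(1-p^{-i})^{-1}\le7\operatorname{vol}(\Omega_p).
\end{equation}

\begin{lemma}\label{mass upper}
Let $n,a\ge0$, let $X\ge1$, and let $p$ be an odd prime. The integral lattices of rank $n$, discriminant at most $X$ and $p$-corank at least $a$ have mass at most $C\gamma_nX^{n/2+5}p^{-a^2/2}$.
\end{lemma}

\begin{proof}
For $n\le2$, reduction theory shows that there are at most $CX^2$ such classes, and $p^{a^2/2}\le p^a\le X$ if there are any.

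Now let $n\ge3$ and fix a discriminant $D\le X$. A genus of discriminant $D$ is determined by its localizations at the primes $\ell\mid2D$. By \eqref{volume}, the sum of $\alpha_\ell^{-1}$ over all classes of integral $\Z_\ell$-lattices of rank $n$ is at most $7$. If $a\ge1$, then we may assume $p\mid D$, and at $\ell=p$ we sum only over classes of $p$-corank at least $a$. There are at most $4p^{a(n-a)}$ subspaces of dimension $a$ in $\mathbb F_p^n$, and a random symmetric matrix annihilates a given one with probability $p^{-an+a(a-1)/2}$. So this restricted sum is at most $28p^{-a^2/2}$. Since $\prod_{\ell\mid2D}7\le7D^3$, formula \eqref{Siegel} bounds the mass in discriminant $D$ by $C\gamma_nD^{(n+7)/2}p^{-a^2/2}$. Now sum over $D$.
\end{proof}

The case $a=0$ will be used without reference to $p$. Together with i) and ii), it gives
\begin{equation}\label{mass I}
C^{-1}\gamma_n\le\mu(\gen I_n)\le C\gamma_n\qquad(n\ge3).
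\end{equation}

\subsection{Lattices with a prescribed sublattice}
The next estimate follows from the usual description of an overlattice by gluing.

\begin{lemma}\label{extension}
Let $0\le k\le n$ and $1\le D\le X$, and let $S$ be an integral lattice of rank $n-k$ with $dS\le X$. Let $\calA(S)$ be the set of classes of integral lattices of rank $n$ and discriminant $D$ that primitively represent $S$. Then
\[
\mu(\calA(S))\le C\gamma_kX^{3k+11}\,w(S).
\]
\end{lemma}

\begin{proof}
Suppose that $S$ is a primitive sublattice of $M\in\calA(S)$, with orthogonal complement $K$, and let $K'$ be the projection of $M$ to $\Q K$. The two projections induce an isomorphism $M/(S\perp K)\to K'/K$ and an injection $M/(S\perp K)\to S^\#/S$. Hence $t=[K':K]\le dS\le X$ and $dK=t^2D/dS\le X^2$. Moreover,
\[
M=\{y+z: z\in K',\ y\in\theta(z)\}
\]
for a homomorphism $\theta:K'\to S^\#/S$. A lattice of rank $k$ has at most $t^k$ overlattices of index $t$. So, for fixed $K$, there are at most $X^{k+1}$ choices for $K'$ and then at most $X^k$ choices for $\theta$.

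Let $r_K(M)$ be the number of primitive embeddings $\iota:S\to M$ whose orthogonal complement is isometric to $K$. There are $|O(K)|\,r_K(M)$ pairs $(\iota,\kappa)$ in which $\kappa$ is an isometry of $K$ onto this complement. The group $O(M)$ acts freely on these pairs. Distinct orbits, whether for the same class $M$ or for different classes, give distinct overlattices $(\iota\perp\kappa)^{-1}M$ of $S\perp K$. Therefore
\[
\sum_{M\in\calA(S)}w(M)\,r_K(M)\le X^{2k+1}w(K).
\]
By Lemma~\ref{mass upper}, the possible $K$ have mass at most $C\gamma_kX^{k+10}$. Since $\sum_Kr_K(M)\ge|O(S)|$ for every $M\in\calA(S)$, summing over $K$ completes the proof.
\end{proof}

\section{Pairs of sublattices of an integral lattice}

In this section $L$ is an integral lattice, and $\pi_M$ denotes the orthogonal projection onto the span of a sublattice $M$. Let $M$ and $M'$ be primitive sublattices of $L$, both of rank $n$ and discriminant $D$. Put
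\begin{gather*}
S=M\cap M',\qquad W=M+M',\\
T=\{x\in M:B(x,M')=0\},\qquad T'=\{x\in M':B(x,M)=0\}.
\end{gather*}
Then $S$ and $T$ are primitive in $M$, and $S$ and $T'$ are primitive in $M'$. Let $\varphi$ be the restriction of $\pi_M\pi_{M'}$ to $\Q M$. Since $B(x,\varphi y)=B(\pi_{M'}x,\pi_{M'}y)$ for $x,y\in\Q M$, the map $\varphi$ is self-adjoint with eigenvalues in $[0,1]$. Its kernel is $\Q T$ and its fixed space is $\Q S$. Let $\lambda_1,\ldots,\lambda_\nu$ be its eigenvalues in the open interval $(0,1)$, counted with multiplicity, so that
\begin{equation}\label{ranks}
\rk S+\rk T+\nu=n.
\end{equation}

\begin{lemma}\label{angles}
With this notation, $\rk T=\rk T'$ and

i) $dS\cdot dW=D^2\prod_i(1-\lambda_i)\le D^2$;

ii) $dT\cdot dT'\le D^2\prod_i\lambda_i\le D^2$;

iii) $\nu\le2\log_2D$.
\end{lemma}

\begin{proof}
$i)$ The map $1-\pi_{M'}$ carries $M/S$ bijectively onto $W/M'$, and $Q(x-\pi_{M'}x)=B(x,(1-\varphi)x)$ for $x\in\Q M$. Comparing discriminants gives $dW/D=(D/dS)\prod_i(1-\lambda_i)$.

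$ii)$ The form $B$ induces a nondegenerate integer-valued pairing between $M/T$ and $M'/T'$. In particular, $\rk T=\rk T'$. The square of the determinant of this pairing is
\[
d(\pi_{M'}(M/T))\cdot d(M'/T')=\frac D{dT}\cdot\frac D{dT'}\prod_i\lambda_i,
\]
and it is a positive integer.

$iii)$ The lattices $S,W,T,T'$ are integral. So $i)$ and $ii)$ give $1\le D^4\prod_i\lambda_i(1-\lambda_i)\le D^44^{-\nu}$.
\end{proof}

The following proposition converts information about intersections into a bound for the rank.

\begin{proposition}\label{rank bound}
Let $\calV$ be a nonempty set of pairwise non-isometric primitive sublattices of $L$, all of rank $n$ and discriminant $D$. For $0\le k\le n/2$, let $X_k\ge D$, and let $\calS_k$ be a set of classes of integral lattices of rank $n-k$ and discriminant at most $X_k$. Suppose that whenever $M,M'\in\calV$ are not orthogonal, the case $M=M'$ included, the class of $M\cap M'$ lies in some $\calS_k$. Then
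\[
\rk L\ge\frac{\mu(\calV)^2}{C\,\Sigma},\qquad\text{where}\quad\Sigma=\sum_{0\le k\le n/2}\gamma_k^2X_k^{6k+22}\mu(\calS_k).
\]
\end{proposition}

\begin{proof}
Consider the self-adjoint operator $P=\sum_{M\in\calV}w(M)\pi_M$ on $\R L$. It has trace $n\mu(\calV)$. The trace of $\pi_M\pi_{M'}$ is at most $n$, and it vanishes when $M$ and $M'$ are orthogonal. Each remaining pair $M,M'$ lies in $\calA(S)\times\calA(S)$ for some $S$ in some $\calS_k$. By Lemma~\ref{extension} and the inequality $w(S)^2\le w(S)$,
\[
\tr P^2\le n\sum_k\sum_{S\in\calS_k}\mu(\calA(S))^2\le Cn\Sigma.
\]
The result follows from the Cauchy--Schwarz inequality $(\tr P)^2\le\rk L\cdot\tr P^2$.
\end{proof}

\section{$n$-universal lattices}

From now on $n$ is assumed to be sufficiently large. We first construct a genus of small discriminant whose members cannot be embedded with codimension at most two in any integral lattice of very small discriminant. Lattices of the shape $\qf{1,\ldots,1,d,q,q}$ were used in \cite[\S3]{PVYY} to show that no finite set of unimodular lattices of rank $n+2$ represents all lattices of rank $n$. The next two lemmas are a quantitative form of that argument.

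\begin{lemma}\label{signs}
There are coprime odd squarefree positive integers $d$ and $q$ such that

i) every prime factor of $q$ is congruent to $3$ modulo $4$;

ii) for each integer $\Delta$ with $1\le\Delta\le n^4$, there is a prime $p\mid q$ with $\left(\frac{d\Delta}{p}\right)=-1$;

iii) $n^8<dq^2\le n^{C\log\log n}$.
\end{lemma}

\begin{proof}
Let $t$ be the least integer with $2^t>n^8$, and let $q$ be the product of the first $t$ primes congruent to $3$ modulo $4$. By the prime number theorem for arithmetic progressions, $2^t\le q\le t^{2t}$.

Say that a family of signs $(s_p)_{p\mid q}$ \emph{agrees} with $\Delta$ if $s_p=\left(\frac\Delta p\right)$ for all $p\mid q$ not dividing $\Delta$. If exactly $j$ prime factors of $q$ divide $\Delta$, then $2^j\le\Delta$ families agree with $\Delta$. So at most $n^8$ families agree with some $\Delta\le n^4$, and we can choose a family $(s_p)$ that agrees with none. By the Chinese Remainder Theorem there is an odd positive integer less than $2q$ whose Legendre symbols are the $s_p$. Let $d$ be its squarefree part.
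\end{proof}

For the rest of this section, put
\[
\calG=\gen(I_{n-3}\perp\qf{d,q,q}),\qquad D=dq^2.
\]

\begin{lemma}\label{obstruction}
Let $M\in\calG$ be a sublattice of an integral lattice $W$. Then $M$ is primitive in $W$. If $\rk W\le n+2$, then $dW>n^4$.
\end{lemma}

\begin{proof}
The $p$-part of $M^\#/M$ has order $p$ for $p\mid d$, and is an anisotropic plane over $\mathbb F_p$ for $p\mid q$. So $M$ has no proper integral overlattice in $\Q M$, which proves the first assertion.

For the second, we may add copies of $\qf1$ to $W$ and assume that $\rk W=n+2$. Suppose that $\Delta=dW\le n^4$, and choose $p$ as in Lemma~\ref{signs}$(ii)$. Write $\Q_pW\cong\Q_pM\perp V$, where $V$ is binary. Recall that a space over $\Q_p$ can be written as $V_0\perp pV_1$, with $V_0$ and $V_1$ diagonal with unit entries, and that the Witt class of $V_1$ modulo $p$ is an additive invariant of the space (Springer's theorem). This invariant is zero for $\Q_pW$, because $p\nmid\Delta$. For $\Q_pM$ it is the class of the anisotropic plane $\qf{q/p,q/p}$. It follows that $V\cong\qf{pa,pb}$ for units $a,b$ such that $\qf{a,b}$ is anisotropic modulo $p$. Since $p\equiv3\pmod4$, the product $ab$ is a square. Comparing discriminants now shows that $d\Delta$ is a square in $\Q_p$, contrary to the choice of $p$.
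\end{proof}

\begin{proposition}\label{lower}
If an integral lattice $L$ represents every lattice in $\calG$, then $\rk L\ge\gamma_{n+3}\,n^{-C\log\log n}$.
\end{proposition}

\begin{proof}
By \eqref{Siegel} and the facts i)--iii) following it,
\[
\mu(\calG)\ge\gamma_nD^{n/2-C}.
\]
Call a class in $\calG$ \emph{bad} if it has a primitive sublattice of rank $n-k$ and discriminant at most $D$ for some $k$ with $1\le k\le3n/4$. By Lemmas~\ref{mass upper} and \ref{extension} with $X=D$, and by \eqref{R1}, the bad classes have mass at most
\[
C\sum_{1\le k\le3n/4}\gamma_k\gamma_{n-k}D^{n/2+3k+16}\le C\gamma_nD^{n/2}\sum_{k\ge1}\left(D^{19}(C/n)^{n/8}\right)^k.
\]
This is $o(\mu(\calG))$, since $\log D=o(n)$. Choose a copy in $L$ of each class that is not bad, and let $\calV$ be the set of these copies. They are primitive by Lemma~\ref{obstruction}, and $\mu(\calV)\ge\gamma_nD^{n/2-C}$.

Suppose that $M,M'\in\calV$ are not orthogonal, and use the notation of Section 3. Then $\rk T=\rk T'\le n-1$, and one of $dT,dT'$ is at most $D$ by Lemma~\ref{angles}$(ii)$. As neither lattice is bad, $\rk T<n/4$. It follows from \eqref{ranks} and Lemma~\ref{angles}$(iii)$ that $\rk S=n-k$ with $k\le n/2$. By Lemma~\ref{angles}$(i)$, $dS\le D^2$. Since $\rk W=n+k$, Lemma~\ref{obstruction} improves this to $dS\le D^2/n^4$ when $k\le2$.

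So Proposition~\ref{rank bound} applies with $X_k=D^2$, where $\calS_k$ consists of the classes of rank $n-k$ satisfying these bounds on the discriminant. By Lemma~\ref{mass upper},
\begin{equation}\label{sum}
\Sigma\le CD^{n+54}\Big(n^{-2n}\sum_{k\le2}\gamma_{n-k}D^{12k}+\sum_{3\le k\le n/2}\gamma_k^2\gamma_{n-k}D^{12k}\Big).
\end{equation}
We claim that the term $k=3$ dominates. By \eqref{beta}, $\gamma_{n-3}=\gamma_nn^{-(3/2+o(1))n}$. The terms in parentheses with $k\le2$ contribute at most $\gamma_nn^{-(2-o(1))n}$. By \eqref{R2}, a term with $k\ge4$ is at most
\[
\gamma_n\,n^{-k(n/2-3k/4-Cn/\log n)}.
\]
The exponent is at most $-(1/2-o(1))kn$ for $4\le k\le16$, and at most $-(1/8-o(1))kn$ for $16<k\le n/2$. In both cases it is at most $-(2-o(1))n$, uniformly in $k$. This proves the claim, and so $\Sigma\le\gamma_{n-3}D^{n+C}$.

We conclude that $\rk L\ge D^{-C}\gamma_n^2/\gamma_{n-3}$. Finally, $\beta_{j+3}/\beta_j\le Cj^{3/2}$ by \eqref{beta}, whence $\gamma_{n+3}\gamma_{n-3}\le n^C\gamma_n^2$. The result now follows from Lemma~\ref{signs}$(iii)$.
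\end{proof}

\begin{remark}
The term of index $k$ in \eqref{sum} accounts for pairs of lattices that lie in a common lattice of rank $n+k$. Lemma~\ref{obstruction} suppresses the terms with $k\le2$, and this is how the index $n+3$ arises.
\end{remark}

\section{Primitively $n$-universal lattices}

For primitive representations we will use a genus whose discriminant is a fixed positive power of $n^n$. Lemma~\ref{angles}$(iii)$ then gives no information. The first subsection supplies a replacement, by showing that few lattices admit an operator resembling $\varphi$ with small eigenspaces. The second and third subsections give the lower and upper bounds. Throughout this section, $\ep=10^{-3}$.

\subsection{Lattices with a small self-adjoint endomorphism}
We begin with a count of submodules, obtained by the familiar device of weighting quotients by their automorphism groups.

\begin{lemma}\label{submodules}
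Let $A=\Z[x]$. The module $A^r$ has at most $t^{r+2}$ submodules of index $t$.
\end{lemma}

\begin{proof}
Such a submodule is the kernel of a surjection $A^r\to Y$, where $Y$ is an abelian group of order $t$ on which $x$ acts by some endomorphism. The surjection is given by $r$ elements generating the module $Y$. The group $\Aut Y$ of automorphisms of the abelian group acts freely on these data and does not change the kernel. So the number of submodules is at most $t^r\sum_Y|\End Y|/|\Aut Y|$, the sum being over isomorphism types of groups of order $t$. There are at most $t$ types. Each homocyclic component $(\Z/p^a)^m$ of $Y$ contributes the factor $\prod_{i=1}^m(1-p^{-i})^{-1}\le2^m$ to $|\End Y|/|\Aut Y|$, so this ratio is at most $t$.
\end{proof}

\begin{lemma}\label{endomorphism}
There are at most $n^{n^2/10}$ classes of integral lattices $M$ of rank $n$ with both of the following properties:

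i) $M$ contains $n$ linearly independent vectors of length at most $n$;

ii) there is a self-adjoint endomorphism $\psi$ of $M$, of operator norm at most $n^{3\ep}$, all of whose eigenvalues have multiplicity at most $\ep n$.
\end{lemma}

\begin{proof}
Let $r=\lceil\ep n\rceil$. Choose an eigenbasis $f_1,\ldots,f_n$ of $\R M$ for $\psi$, ordered by increasing eigenvalue. For $1\le j\le r$, let $y_j$ be the sum of those $f_i$ with $i\equiv j\pmod r$. Each $y_j$ involves at most $1/\ep$ eigenvectors, and their eigenvalues are distinct. By the Vandermonde determinant, the vectors $\psi^ay_j$ with $0\le a<1/\ep$ span $\R M$.

Hence the determinant of a suitable $n$ of the vectors $\psi^av_j$, $a<1/\ep$, is a nonzero polynomial of degree $n$ in the coordinates of $(v_1,\ldots,v_r)$. Take coordinates with respect to the vectors in $i)$. The polynomial is nonzero at some point with all coordinates in $\{0,1,\ldots,n\}$. We thus obtain $v_1,\ldots,v_r\in M$, of length at most $n^3$, such that the $\psi^av_j$ with $a<1/\ep$ span $\Q M$.

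Consider the integers
\[
B(\psi^av_i,v_j),\qquad 0\le a<2/\ep,\quad1\le i,j\le r.
\]
There are at most $3\ep n^2$ of them, each of absolute value at most $n^{12}$, so this list has at most $n^{39\ep n^2}$ possible values. Since $\psi$ is self-adjoint, the list gives all inner products of the spanning vectors with each other and with their images under $\psi$. It therefore determines the quadratic space $\Q M$, together with $\psi$ and the $v_j$, up to isomorphism. In particular, it determines the lattice $\Lambda=\sum_j\Z[\psi]v_j$.

We have $\Lambda\subseteq M\subseteq\Lambda^\#$, and all three are modules over $A=\Z[x]$, with $x$ acting as $\psi$. The spanning vectors have length at most $n^6$, so Hadamard's inequality gives $[\Lambda^\#:M]\le d\Lambda\le n^{12n}$.

We claim that $\Lambda^\#$ is generated over $A$ by $r$ elements. The free resolution
\[
0\longrightarrow A\otimes_\Z\Lambda\xrightarrow{\ x-\psi\ }A\otimes_\Z\Lambda\longrightarrow\Lambda\longrightarrow0
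\]
shows that $\Ext^1_A(\Lambda,A)\cong\operatorname{Hom}_\Z(\Lambda,\Z)\cong\Lambda^\#$ as $A$-modules. By Schanuel's lemma, it also shows that the kernel of the surjection $A^r\to\Lambda$ defined by the $v_j$ is projective. This kernel has rank $r$. It is free, because finitely generated projective modules over $\Z[x]$ are free by a theorem of Seshadri \cite{Se}. So $\Ext^1_A(\Lambda,A)$ is a quotient of $A^r$, as claimed.

By Lemma~\ref{submodules}, each list therefore leaves at most $n^{12n(r+3)}\le n^{13\ep n^2}$ possibilities for $M$. Since $52\ep<1/10$, the proof is complete.
\end{proof}

\subsection{The lower bound}
Choose a prime $p$ with $n^\ep<p\le2n^\ep$, and put $m=\lfloor\ep n/2\rfloor$. We now let
\[
\calG=\gen(I_{n-m}\perp\qf{p,\ldots,p}),\qquad D=p^m,\qquad \Gamma=\gamma_nD^{n/2}p^{-m^2/2},
\]
where the lattices in $\calG$ have rank $n$. Then $D\le n^{\ep^2n}$ and $\Gamma\ge\gamma_n$. By \eqref{Siegel} and the facts following it, $\mu(\calG)\ge C^{-1}\Gamma$.

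\begin{lemma}\label{multiplicity}
Let $M,M'\in\calG$ be primitive sublattices of an integral lattice, and define $\varphi$ as in Section 3. Then $p^2\varphi$ maps $M$ into itself, and every eigenvalue of $\varphi$ in $(0,1)$ has multiplicity at most $2m$.
\end{lemma}

\begin{proof}
Choose bases of $M$ and $M'$, with Gram matrices $G$ and $G'$, and let $H$ be the integer matrix of inner products between them. The matrix of $\varphi$ is $G^{-1}HG'^{-1}H^t$. Since $M^\#/M\cong(\Z/p)^m$, the Smith normal form shows that $pG^{-1}$ is integral and that $G^{-1}$ is the sum of an integer matrix and a matrix of rank $m$. The same holds for $G'$. So $p^2\varphi$ is integral, and $\varphi=\varphi_0+\varphi_1$ with $\varphi_0$ integral and $\varphi_1$ of rank at most $2m$.

If $\lambda\in(0,1)$ is an eigenvalue of multiplicity exceeding $2m$, then its eigenspace meets the kernel of $\varphi_1$ nontrivially. So $\lambda$ is an eigenvalue of $\varphi_0$, and hence an algebraic integer. Its conjugates are eigenvalues of $\varphi$ different from $0$ and $1$, so they all lie in $(0,1)$. The norm of $\lambda$ is then an integer in $(0,1)$, which is impossible.
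\end{proof}

\begin{proposition}\label{prim lower}
If an integral lattice $L$ primitively represents every lattice in $\calG$, then $\log\rk L\ge(\frac14+\frac{\ep^2}5)\,n^2\log n$.
\end{proposition}

\begin{proof}
A sublattice of rank $n-k$ that is primitive in a member of $\calG$ has $p$-corank at least $m-k$. Since $\max(m-k,0)^2\ge m^2-2mk$, Lemma~\ref{mass upper} shows that the classes of such sublattices with discriminant at most $X$ have mass at most
\begin{equation}\label{corank}
C\gamma_{n-k}X^{n/2+5}D^kp^{-m^2/2}.
\end{equation}
We discard three types of classes $M\in\calG$.

\smallskip
Type 1: $M$ has a primitive sublattice of rank $n-k$ and discriminant at most $D$, where $1\le k\le(1-\ep)n$. By Lemma~\ref{extension}, \eqref{corank} and \eqref{R1}, these classes have mass at most
\[
C\,\Gamma\sum_{k\ge1}\left((C/n)^{\ep n/2}D^{20}\right)^k=o(\Gamma).
\]

Type 2: $M$ has a primitive sublattice of discriminant at most $D^2$ and rank between $\ep n$ and $n/2$. By Lemmas~\ref{mass upper} and \ref{extension} with $X=D^2$, and by \eqref{R1}, these classes have mass at most $Cn\gamma_n(C/n)^{\ep n^2/4}D^{7n}=o(\gamma_n)$.

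\smallskip
Type 3: $M$ is not of type 1, and it has property $ii)$ of Lemma~\ref{endomorphism}. If $v$ is a primitive vector of $M^\#$, then its orthogonal complement in $M$ has discriminant $D\,Q(v)$. So $Q(v)>1$. Banaszczyk's transference theorem \cite{Bz} states that the first minimum of $M^\#$ times the $n$th successive minimum of $M$, both measured by length, is at most $n$. Hence $M$ also has property $i)$ of Lemma~\ref{endomorphism}. So there are at most $n^{n^2/10}=o(\gamma_n)$ classes of this type.

\smallskip
Let $\calV$ consist of one primitive copy in $L$ of each remaining class, so that $\mu(\calV)\ge C^{-1}\Gamma$. Suppose that $M,M'\in\calV$ are not orthogonal. By Lemma~\ref{angles}$(ii)$ and the exclusion of type 1, $\rk T<\ep n$. If $\rk S<n/2$, then $\rk S<\ep n$ by Lemma~\ref{angles}$(i)$ and the exclusion of type 2. In that case Lemma~\ref{multiplicity} shows that $\psi=p^2\varphi$ has property $ii)$ of Lemma~\ref{endomorphism}, so that $M$ is of type 3. This contradiction proves that $\rk S=n-k$ with $k\le n/2$.

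Extend a basis of $M$ to a basis of $W$, which has rank $n+k$. Modulo $p$, the resulting Gram matrix has rank at most $n-m+2k$. So $dW\ge p^{m-k}$, and $dS\le Dp^k$ by Lemma~\ref{angles}$(i)$. We can therefore apply Proposition~\ref{rank bound} with $X_k=Dp^k$ and with $\mu(\calS_k)$ bounded by \eqref{corank}. Using \eqref{R2}, we find
\begin{align*}
\Sigma&\le C\sum_{0\le k\le n/2}\gamma_k^2\gamma_{n-k}(Dp^k)^{n/2+6k+27}D^kp^{-m^2/2}\\
&\le C\,\Gamma D^{27}\sum_{k\ge0}\left(e^{Cn}n^{-n/8}D^7p^{4n}\right)^k\le C\,\Gamma D^{27},
\end{align*}
because $7\ep^2+4\ep<1/8$. Thus $\rk L\ge C^{-1}\Gamma D^{-27}$. Here $\log D=O(n\log n)$, while
\[
\log\Gamma=\log\gamma_n+\frac{m(n-m)}2\log p=\Big(\frac14+\frac{\ep^2}4\Big(1-\frac\ep2\Big)+o(1)\Big)n^2\log n.
\]
This completes the proof.
\end{proof}

\subsection{The upper bound}
The construction below combines two known devices. One is Mordell's subtraction of squares of linear forms \cite{M2}. The other is the observation of Earnest and Gunawardana \cite[Lemma 3.6]{EG} that a universal orthogonal summand can absorb the remainder left by a primitive representation in the other summand.

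\begin{proposition}\label{prim upper}
There is an integral lattice of rank at most $u(n)+n^{(3/4+o(1))n^2}$ that primitively represents all integral lattices of rank $n$.
\end{proposition}

\begin{proof}
Let $L_0$ be an $n$-universal lattice of rank $u(n)$. Let $L_1$ be the orthogonal sum of one lattice from each class of integral lattices of rank $n$ and discriminant at most $n^n$. By Lemma~\ref{mass upper}, \eqref{Minkowski} and \eqref{gamma}, $\rk L_1\le n^{(3/4+o(1))n^2}$.

Let $(M,Q)$ be an integral lattice of rank $n$. Among the positive definite forms $Q_1$ on $M$ that have integer Gram matrix and satisfy $Q_1\le Q$, choose one of least discriminant. Write $M_1=(M,Q_1)$, with bilinear form $B_1$. If some nonzero $v\in M_1^\#$ had $Q_1(v)<1$, then $Q_1(x)-B_1(x,v)^2$ would be another such form, with the smaller discriminant $(1-Q_1(v))\,dM_1$. So $M_1^\#$ has minimum at least $1$. By Minkowski's convex body theorem this minimum is at most $n(dM_1)^{-1/n}$. Hence $dM_1\le n^n$, and $M_1$ is isometric to a summand of $L_1$.

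The form $Q-Q_1$ is positive semidefinite and integral, of rank at most $n$. So there is a linear map $\rho:M\to L_0$ such that $\rho(x)$ has norm $Q(x)-Q_1(x)$ for all $x$. The map $x\mapsto(x,\rho(x))$ embeds $M$ in $M_1\perp L_0$, and it is primitive because its first component is bijective. Thus $L_1\perp L_0$ has the required property.
\end{proof}

\section{The class number of $I_N$}

To match Proposition~\ref{lower} with \eqref{folklore}, we need an upper bound for $h_N$ in terms of the mass that is sharper than the one given by \eqref{Minkowski}. We deduce it from a theorem of Bannai \cite{Ba}: \emph{for large $N$, the classes $U\in\gen I_N$ with $O(U)\ne\{\pm1\}$ have mass at most $C^N\Gamma(N/2)^{-1}\mu(\gen I_N)$.} Fine asymptotics for the class numbers of even unimodular lattices have recently been given in \cite{Ev}.

\begin{proposition}\label{class number}
For large $N$, we have $C^{-1}\gamma_N\le h_N\le C\gamma_N$.
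\end{proposition}

\begin{proof}
The lower bound follows from \eqref{mass I}. For the upper bound, put $b=\lfloor\frac1{10}\log N\rfloor$. Call $U\in\gen I_N$ \emph{special} if it has a primitive sublattice of rank $i\le N/2$ and discriminant at most $X$, where either

(a) $i\ge3$ and $X=4^i$, or

(b) $i\ge b$ and $X=(2N/i)^i$.

\noindent Apply Lemmas~\ref{mass upper} and \ref{extension} to the orthogonal complement of this sublattice, and use \eqref{R1}. For given $i$ and $X$, the lattices in question have mass at most
\[
C\gamma_N(C/N)^{i(N-i)/2}X^{N/2+3i+16}.
\]
In case (a), this is at most $\gamma_N(C/N)^{i(N-i)/2}\le\gamma_N(C/N)^{3(N-3)/2}$. In case (b), the inequality $(2N/i)^i\le e^{CN}$ shows that it is at most
\[
\gamma_Ne^{CiN}N^{i^2/2}i^{-iN/2}\le\gamma_Ne^{CiN}i^{i^2/2-iN/2}\le\gamma_N(C/i)^{iN/4}\le\gamma_NN^{-2N}.
\]
So the special classes have mass at most $\gamma_NN^{-(3/2-o(1))N}$. By \eqref{Minkowski}, their number is $o(\gamma_N)$.

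Now let $U$ be not special. We will show that $|O(U)|\le6^{bN}$. By (a) and Hadamard's inequality, the vectors $x\in U$ with $Q(x)\le4$ span a space of dimension at most $2$. Choose a primitive sublattice $E$ of rank $b$ containing all of them. Let $H$ be the subgroup of $O(U)$ fixing the image of $E$ in $U/6U$ pointwise. Its index is at most $6^{bN}$, so it suffices to show that $H$ is trivial.

Suppose that $g\in H$ has prime order $\ell$. Let $F$ be its fixed sublattice, let $j=\rk F$, and let $F'\ne0$ be the orthogonal complement of $F$. Modulo any prime other than $\ell$, the fixed space of $g$ has dimension $j$. Using one of the primes $2$ and $3$, we see that $j\ge b$. The group $U/(F\perp F')\cong F^\#/F\cong F'^\#/F'$ has order $\delta=dF=dF'$. The element $g$ acts trivially on it, and $1+g+\cdots+g^{\ell-1}$ annihilates $F'^\#$. So this group has exponent dividing $\ell$, and it is a quotient of both $F^\#$ and $F'^\#/(1-g)F'^\#$. Therefore
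\[
\delta\le\ell^{\,j}\qquad\text{and}\qquad\delta\le\ell^{(N-j)/(\ell-1)}\le2^{N-j}.
\]

Consider first the case $j\le N/2$. If $\ell\le2N/j$, then $\delta\le(2N/j)^j$. Otherwise $\delta\le\ell^{2N/\ell}\le(2N/j)^j$, since $x^{1/x}$ decreases for $x\ge4$. So $U$ is special by (b), a contradiction.

Hence $j>N/2$. Applying (a) to $F'$, we find that $\rk F'\le2$, and so $dF'\le4$. A reduced basis of $F'$ then consists of vectors with $Q(x)\le4$, so $F'\subseteq E$. It follows that $g$ acts trivially on $F'/3F'$. By Minkowski's lemma, $g$ acts trivially on $F'$, which is again a contradiction.

Thus $|O(U)|\le6^{bN}\le N^{N/5}$ when $U$ is not special. By Bannai's theorem and \eqref{mass I}, the number of such classes with $O(U)\ne\{\pm1\}$ is at most $N^{N/5}C^N\Gamma(N/2)^{-1}\gamma_N=o(\gamma_N)$. The number of classes with $O(U)=\{\pm1\}$ is at most $2\mu(\gen I_N)\le C\gamma_N$.
\end{proof}

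\section{Proofs of theorems}

Forms in the sense of the Introduction correspond to integral lattices through their Gram matrices. Representations correspond to embeddings, and primitive representations correspond to embeddings with primitive image. An $n$-universal lattice represents every member of the genus used in Section 4. So Proposition~\ref{lower}, \eqref{folklore} and Proposition~\ref{class number} give, for large $n$,
\begin{equation}\label{final}
n^{-C\log\log n}\,\gamma_{n+3}\le u(n)\le(n+3)h_{n+3}\le Cn\,\gamma_{n+3}.
\end{equation}

\medskip
\noindent{\it Proof of Theorem~\ref{Theorem 1}}\,
The upper bound is \eqref{folklore}. The lower bound follows from \eqref{final}, since $h_{n+3}\le C\gamma_{n+3}$. \qed

\bigskip
\noindent{\it Proof of Theorem~\ref{Theorem 2}}\,
By \eqref{final}, $\log u(n)=\log\gamma_{n+3}+O(\log n\log\log n)$. We evaluate $\log\gamma_{n+3}$ by \eqref{gamma}, using $\log(n+3)=\log n+3/n+O(n^{-2})$. The coefficient of $n\log n$ is $5/4$, and the coefficient of $n$ is
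\[
\frac34-\frac{3(3+2\log2\pi)}4+\frac{1+\log8\pi}4=-\frac{5+\log(8\pi^5)}4.
\]
This proves the first assertion. The second follows from \eqref{final} and \eqref{beta}, because $\gamma_{n+4}/\gamma_{n+3}=\beta_{n+4}=(n/2\pi e)^{n/2}n^{O(1)}$. \qed

\bigskip
\noindent{\it Proof of Theorem~\ref{Theorem 3}}\,
By Theorem~\ref{Theorem 2}, $\log u(n)=(\frac14+o(1))n^2\log n$. Propositions~\ref{prim lower} and \ref{prim upper} give
\[
\Big(\frac14+\frac{10^{-6}}5\Big)n^2\log n\le\log u^*(n)\le\Big(\frac34+o(1)\Big)n^2\log n
\]
for large $n$. The theorem follows, with any $c<8\cdot10^{-7}$. \qed

\end{document}
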